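\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\text{\rm\pounds}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
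\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}

\title{The $\bp$-adic lifting theorem for the finite multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11G55.}
\keywords{Finite multiple zeta values, finite multiple polylogarithms, lifting conjecture.}

\begin{document}

\begin{abstract}
We prove that every functional equation of the finite multiple polylogarithms, with arbitrary rational functions as arguments, extends to a $\bp$-adic functional equation with constants in $\hA$. We also construct a basis over the special values. It shows that Rosen's lifting conjecture for these functions is equivalent to the same conjecture for their special values.
\end{abstract}

\maketitle

\section{Introduction}
Subsection \ref{subsec:FMZV} recalls the lifting problem for the finite multiple zeta values (FMZVs), and Subsection \ref{subsec:FMP} treats it for the finite multiple polylogarithms (FMPs). We prove Theorems \ref{thm:lifting} and \ref{thm:standard} by deducing them from a basis theorem, Theorem \ref{thm:basis}.

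\subsection{Lifting for FMZVs}\label{subsec:FMZV}
Let $\A_n=\bigl(\prod_p\Z/p^n\Z\bigr)\big/\bigl(\bigoplus_p\Z/p^n\Z\bigr)$, $\A=\A_1$ and $\hA=\varprojlim_n\A_n$, and let $\bp=(p)_p\in\hA$. The FMZV of an index $\bk=(k_1,\dots,k_m)$ is
\[
\zeta_{\hA}(\bk)=\Biggl(\sum_{p>n_1>\dots>n_m\geq1}\frac{1}{n_1^{k_1}\cdots n_m^{k_m}}\Biggr)_p\in\hA ,
\]
and its weight is $k_1+\dots+k_m$. The star value $\zeta^\star_{\hA}(\bk)$ allows equalities among the $n_i$. The images in $\A$ are the values of Kaneko and Zagier \cite{KZ}.

Relations in $\A$ tend to be the leading terms of relations in $\hA$. For example, Hoffman's duality \cite{Ho} between an index $\bk$ and its dual $\bk^\vee$ is the leading term of Seki's $\bp$-adic duality \cite{S1},
\[
\sum_{i=0}^\infty\bigl(\zeta^\star_{\hA}(\{1\}^i,\bk)+\zeta^\star_{\hA}(\{1\}^i,\bk^\vee)\bigr)\bp^i=0 .
\]
Rosen conjectured that this always happens.

\begin{conjecture}[Lifting conjecture {\cite[Conjecture A]{R1}}]\label{conj:Rosen}
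For $0\leq j<n$, let $z_j$ be a $\Q$-linear combination of FMZVs of weight $w+j$. If $\sum_{j<n}z_j\bp^j$ vanishes in $\A_n$, then there are such combinations $z_j$ for all $j\geq n$ with $\sum_{j=0}^\infty z_j\bp^j=0$ in $\hA$.
\end{conjecture}

Relations of motivic origin can be lifted (see \cite{R2}). Seki \cite{S3} proved Conjecture \ref{conj:Rosen} assuming the dimension conjecture for FMZVs. That assumption is open, and even the existence of a non-zero value of positive weight in $\A$ was proved only recently, by Matsusaka \cite{Ma}; see also Bachmann \cite{Ba}.

\subsection{Lifting for FMPs}\label{subsec:FMP}
Let $\bt=(t_1,\dots,t_r)$ and $K=\Q(\bt)$. The rings $\A_{n,K}$ and $\hA_K$ are the analogues of $\A_n$ and $\hA$ for rational functions (Subsection \ref{subsec:ring}). For $\ba=(a_0,\dots,a_w)\in K^{w+1}$ we call
\begin{equation}\label{eq:def}
\LL(\ba)=\Biggl(\sum_{p>n_1\geq\dots\geq n_w\geq1}\frac{a_0^{p-n_1}a_1^{n_1-n_2}\cdots a_{w-1}^{n_{w-1}-n_w}a_w^{n_w}}{n_1\cdots n_w}\Biggr)_p\in\hA_K
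\end{equation}
an FMP of weight $w$. Here $0^0=1$ and $\LL(a_0)=(a_0^p)_p$. All four kinds of FMPs in \cite{SS,S1} are $\Z$-linear combinations of these elements.

Many functional equations of FMPs are known modulo $\bp$. They include Kontsevich's four-term equation, the equations that Elbaz-Vincent, Gangl and Besser obtained from classical polylogarithms \cite{EG,Be}, and the reversal and duality relations of Sakugawa and Seki \cite{SS}. Seki \cite{S1} lifted the last two to $\hA_K$ by explicit expansions, and Kawamura \cite{Ka} studied a symmetric counterpart of the duality. Our first result lifts all functional equations, with no hypothesis.

\begin{theorem}[The $\bp$-adic lifting theorem]\label{thm:lifting}
Let $f_0$ be a linear combination of FMPs of weight $w$, with arguments in $\Q(\bt)$ and coefficients in $\Q(\bt^{\bp})$. If $f_0$ vanishes in $\A_{1,K}$, then
\[
f_0+f_1\bp+f_2\bp^2+\cdots=0\quad\text{in }\hA_K,
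\]
where each $f_j$ is a finite linear combination of FMPs of weight at most $w+j$, with arguments in $\Q(\bt)$ and coefficients in $\hA\otimes\Q(\bt^{\bp})$.
\end{theorem}

The same holds for equations modulo $\bp^n$, and the constants from $\hA$ are governed by the values of FMPs at rational numbers (Corollary \ref{cor:lifting}).

For the FMPs that occur in the duality and in Kontsevich's equation, the only constants needed are FMZVs. Call an FMP \emph{standard} if it has the form $\LL(s_0-s,\dots,s_w-s)$ with $s,s_0,\dots,s_w\in\{0,1,t_1,\dots,t_r\}$. Let $V_w$ be the $\Q(\bt^{\bp})$-span of the products of standard FMPs of total weight $w$. For $r=0$ it is the $\Q$-span of the FMZVs of weight $w$.

\begin{theorem}\label{thm:standard}
Let $r\geq0$.
\begin{enumerate}
\item The statement of Conjecture \ref{conj:Rosen} for elements $z_j\in V_{w+j}$ is equivalent to Conjecture \ref{conj:Rosen} itself.
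\item Let $D_r(w)$ be the dimension over $\Q(\bt^{\bp})$ of the image of $V_w$ in $\A_{1,K}$. Then
\[
\sum_{w\geq0}D_r(w)X^w=\Biggl(\sum_{w\geq0}D_0(w)X^w\Biggr)\prod_{i=1}^r\frac{1-X}{1-(i+1)X}.
\]
\end{enumerate}
\end{theorem}

We do not prove Conjecture \ref{conj:Rosen}, and we do not determine $D_0(w)$. Our theorems solve the lifting and dimension problems for the functions relative to these problems for numbers. Nothing stronger is possible without solving the latter, since a relation among special values is itself a functional equation.

The proof uses the symbols of iterated integrals \cite{Ch,Go}. In characteristic $p$, the Cartier operator imposes a linear condition on the symbol of a rational function. The key point is that FMPs realize all polylogarithmic symbols satisfying this condition (Proposition \ref{prop:span}). This characterizes the span of the FMPs by a differential property and a growth property, both of which survive division by $\bp$.

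Section \ref{sec:def} fixes notation. Section \ref{sec:main} gives an explicit lift of Kontsevich's equation, states the basis theorem, and deduces the two theorems above. Section \ref{sec:proof} proves the basis theorem.

\section{Notation and Definitions}\label{sec:def}
Tensor products are taken over $\Q$. For subspaces $X$ and $Y$ of a ring, $XY$ denotes the span of the products. We put $\partial_i=\partial/\partial t_i$ and $S_i=\{0,1,t_1,\dots,t_i\}$.

\subsection{The adelic ring}\label{subsec:ring}
Let $\cO_p$ be the localization of $\Z[\bt]$ at the prime ideal $(p)$, and put
\[
\A_{n,K}=\Bigl(\prod_p\cO_p/p^n\cO_p\Bigr)\Big/\Bigl(\bigoplus_p\cO_p/p^n\cO_p\Bigr),\qquad \hA_K=\varprojlim_n\A_{n,K}.
\]
These are $K$-algebras, and the $\partial_i$ act on them componentwise. A congruence modulo $\bp^n$ means an equality in $\A_{n,K}$.

For $c\in K$ we put $c^\phi=(c(t_1^p,\dots,t_r^p))_p$ and $T_i=t_i^\phi$. The elements $c^\phi$ form the field $E=\Q(\bt^{\bp})$. We have $\LL(c)\equiv c^\phi\pmod{\bp}$. Clearing denominators and comparing coefficients shows that $\A_n\otimes E\to\A_{n,K}$ is injective.

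\begin{definition}
An element of $\A_{n,K}$ is \emph{moderate} if it has the form $(P_p/Q^p)_p$, where $Q\in\Z[\bt]\setminus\{0\}$ is fixed and $P_p\in\Z_{(p)}[\bt]$ has degree $O(p)$.
\end{definition}

The moderate elements form a ring. It contains the FMPs, because \eqref{eq:def} is homogeneous of degree $p$ in $\ba$. It also contains $\A_n\otimes E$: if $Q(\bt^p)=Q^p-pD_p$, then $1/Q(\bt^p)\equiv\sum_{j<n}p^jD_p^j/Q^{p(j+1)}\pmod{p^n}$.

\subsection{Spaces of finite multiple polylogarithms}
In \eqref{eq:def}, an entry $a_i=0$ with $0<i<w$ forces $n_i=n_{i+1}$. Hence the non-zero FMPs are the elements
\[
\Biggl(a^p\sum_{p>n_1\geq\dots\geq n_m\geq1}\frac{x_1^{n_1}\cdots x_m^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}}\Biggr)_p,\qquad a,x_1,\dots,x_m\in K^\times .
\]
By the harmonic product, a product of FMPs is a $\Z$-linear combination of FMPs of the total weight.

We treat two cases in parallel. In the \emph{general case}, a \emph{generator} is any FMP with arguments in $K$. In the \emph{standard case}, a generator is a standard FMP.

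\begin{definition}
Let $\cF_w$ be the $\Q$-span of the products of generators of total weight $w$, so that $\cF_w=0$ for $w<0$. For $w\in\Z$ we put
\[
\cP_w=\cP_w^{(r)}=\sum_{j\geq0}\bp^jE\cF_{w+j}\quad\text{(finite sums)},\qquad \cZ_w=\cP_w^{(0)}.
\]
We say that \emph{the lifting property holds for $r$} if, for all $w$ and $n$, every $f\in\cP_w^{(r)}$ with $f\equiv0\pmod{\bp^n}$ can be written as $f=\sum_{j\geq n}g_j\bp^j$ with $g_j\in E\cF_{w+j}$.
\end{definition}

We have $\cP_v\cP_w\subset\cP_{v+w}$ and $\bp\in\cP_{-1}$. The space $\cZ_w$ is built from the values of FMPs at rational numbers in the general case, and from FMZVs in the standard case. In the standard case, $E\cF_w=V_w$, and the lifting property for $r=0$ is Conjecture \ref{conj:Rosen}.

\subsection{Words}\label{subsec:words}
We write $[a]=da/a$ for $a\in K^\times$, $[0]=0$ and $\tau_i=[t_i]$. Let $\Omega\subset\Omega_K^1$ be the $\Q$-span of all the $[a]$ in the general case, and of the $[s-s']$ with $s,s'\in S_r$ in the standard case. The space $\mathrm{Sh}(\Omega)=\bigoplus_m\Omega^{\otimes m}$ is a commutative algebra under the shuffle product. We write its words as $\omega_1|\cdots|\omega_m$. A tensor is \emph{integrable} if, for every $i$, it is killed by the map that replaces $\omega_i|\omega_{i+1}$ with $\omega_i\wedge\omega_{i+1}\in\Omega_K^2$. The integrable tensors form a subalgebra \cite{Ch}.

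In the standard case, let $\cW=\cW^{(r)}$ be the algebra of integrable tensors. In the general case, any distinct elements $b_1,\dots,b_m\in K\setminus\{0,1\}$ define a pullback map $\cW^{(m)}\to\mathrm{Sh}(\Omega)$ by $t_i\mapsto b_i$, and we let $\cW$ be the union of all the images. Any two images lie in a third, so $\cW$ is a graded subalgebra. It contains $\Omega$.

Define $E$-linear derivations $\psi_1,\dots,\psi_r$ of $\mathrm{Sh}(\Omega)\otimes E$ by $\psi_i(1)=0$ and
\[
\psi_i(\omega_1|\cdots|\omega_{m-1}|[a])=(t_i\partial_ia/a)^\phi\cdot\omega_1|\cdots|\omega_{m-1}.
\]
Then $\psi_i(\tau_j)=\delta_{ij}$. Let $\cN=\bigoplus_w\cN_w$ be the common kernel of the $\psi_i$ in $\cW\otimes E$.

\section{The $\bp$-adic four-term equation and the $\bp$-adic basis theorem}\label{sec:main}

\subsection{The $\bp$-adic four-term equation}
We start with a lift that can be written in closed form. Its proof follows the method of \cite[Section 4]{S1}.

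\begin{theorem}\label{thm:four}
For $w\geq1$ and $a_0,\dots,a_w,b\in K$, we have
\begin{multline*}
\LL(a_0-b,\dots,a_w-b)-\LL(a_0-b,\dots,a_{w-1}-b,-b)\\
=\sum_{i=0}^\infty\bigl(\LL(\{b\}^i,a_0,a_1,\dots,a_w)-\LL(\{b\}^{i+1},a_1,\dots,a_w)\bigr)\bp^i
\end{multline*}
in $\hA_K$.
\end{theorem}

For $w=1$, the reduction modulo $\bp$ is Kontsevich's four-term equation in homogeneous form. For $(a_0,b)=(0,1)$, we recover the identity from which Seki derives the $\bp$-adic duality.

\begin{proof}
For $N\geq1$, let $h_N(\ba)$ be the sum in \eqref{eq:def} with $p$ replaced by $N$ and with $n_1=N$ allowed. Thus $h_N(a_0)=a_0^N$. For $w\geq1$, put $\ba'=(a_1,\dots,a_w)$ and $h_0(\ba)=0$. Then $h_N(\ba)=a_0h_{N-1}(\ba)+h_N(\ba')/N$. We claim that
\begin{equation}\label{eq:binom}
h_N(a_0-b,\dots,a_w-b)-h_N(a_0-b,\dots,a_{w-1}-b,-b)=\sum_{n=1}^N\binom Nn(-b)^{N-n}h_n(\ba),
\end{equation}
which is a variant of \cite[Theorem 2.5]{SS}. For $w=0$ this is the binomial theorem. For $w\geq1$, the right-hand side $B_N(\ba)$ satisfies
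\[
B_N(\ba)-(a_0-b)B_{N-1}(\ba)=\sum_{n=1}^N\binom{N-1}{n-1}(-b)^{N-n}\frac{h_n(\ba')}{n}=\frac{B_N(\ba')}{N}.
\]
The left-hand side satisfies the same recurrence, so \eqref{eq:binom} follows by induction.

Take $N=p$. For $n<p$ we have
\[
\binom pn(-b)^{p-n}=\frac pn\,b^{p-n}\prod_{m=n}^{p-1}\Bigl(1-\frac pm\Bigr)^{-1}.
\]
Expanding the product shows that $B_p(\ba)-h_p(\ba)$ is the $p$-component of $\sum_{i\geq1}\LL(\{b\}^i,\ba)\bp^i$. The $p$-component of $\LL(\ba)$ is $h_p(\ba)-h_p(\ba')/p$. So we obtain the theorem by subtracting $1/p$ times \eqref{eq:binom} for $\ba'$ from \eqref{eq:binom} for $\ba$.
\end{proof}

\subsection{The $\bp$-adic basis theorem}
Let $1\leq i\leq r$. For a tuple $\by=(y_0,\dots,y_{w-1})$ of elements of $S_{i-1}$ with $y_0\neq0$, we put
\[
L_{i,\by}=\LL(y_0,\dots,y_{w-1},t_i),
\]
and we put $L_{i,\emptyset}=1$.

\begin{theorem}\label{thm:basis}
In both cases there is a family of elements $e_\alpha\in\cF_{|\alpha|}$, whose only member of weight $0$ is $1$, such that the following hold for all $n\geq1$ and $w\in\Z$.
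\begin{enumerate}
\item The $e_\alpha$ are linearly independent over $\A_n\otimes E$ in $\A_{n,K}$.
\item The spaces $\cP_w$ and $\cM_w:=\sum_\alpha E\cZ_{w-|\alpha|}\,e_\alpha$ have the same image in $\A_{n,K}$.
\end{enumerate}
In the standard case, the products $L_{1,\by_1}\cdots L_{r,\by_r}$ form such a family.
\end{theorem}

The proof occupies Section \ref{sec:proof}.

\begin{corollary}\label{cor:lifting}
In both cases the following hold.
\begin{enumerate}
\item Let $f\in\cP_w$ satisfy $f\equiv0\pmod{\bp^n}$. Then $f=\sum_{j\geq n}g_j\bp^j$ with $g_j\in\sum_{v\leq w+j}\hA E\cF_v$.
\item For such an $f$ and any $N\geq n$, we have $f\equiv\sum_lz_lc_le_{\alpha_l}\pmod{\bp^N}$, where $c_l\in E$, $z_l\in\cZ_{w-|\alpha_l|}$ and $z_l\equiv0\pmod{\bp^n}$.
\item The lifting property holds for $r$ if and only if it holds for $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We allow $f$ to lie in the larger space $\widetilde\cP=\sum_{v\leq w}\hA\cP_v$. Expand $f$ modulo $\bp^{n+1}$ by Theorem \ref{thm:basis} (2). Since $\cZ_{-j}\subset\bp^j\hA$ for $j\geq0$, only the $e_\alpha$ with $|\alpha|\leq w+n$ occur. By Theorem \ref{thm:basis} (1), all the coefficients are divisible by $\bp^n$. Hence $f\equiv g_n\bp^n\pmod{\bp^{n+1}}$ with $g_n$ of the required form. The element $f-g_n\bp^n$ again lies in $\widetilde\cP$, and we repeat the argument.

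(2) Expand $f$ modulo $\bp^N$, and write the coefficient of each $e_\alpha$ as $\sum_l z_lc_l$, with $z_l\in\cZ_{w-|\alpha|}$ and with $c_l\in E$ linearly independent over $\Q$. Theorem \ref{thm:basis} (1) gives $z_l\equiv0\pmod{\bp^n}$.

(3) Assume the property for $0$, and apply it to the $z_l$ of (2) with $N=n+1$. This gives $f\equiv g_n\bp^n\pmod{\bp^{n+1}}$ with $g_n\in E\cF_{w+n}$, and we repeat the argument.

Conversely, assume the property for $r$, and let $z\in\cZ_w$ vanish modulo $\bp^n$. Then $z\equiv g\bp^n\pmod{\bp^{n+1}}$ with $g\in E\cF_{w+n}$. Expand $g$ modulo $\bp$, take the coefficient of the basis element $1$, and apply a $\Q$-linear map $E\to\Q$ that fixes $1$. This replaces $g$ with a $\Q$-linear combination of special values of weight $w+n$, and again we repeat the argument.
\end{proof}

Theorem \ref{thm:lifting} is the general case of Corollary \ref{cor:lifting} (1) with $n=1$. Theorem \ref{thm:standard} (1) is the standard case of Corollary \ref{cor:lifting} (3). Theorem \ref{thm:standard} (2) follows from Theorem \ref{thm:basis} with $n=1$, because there are $i(i+1)^{w-1}$ elements $L_{i,\by}$ of weight $w\geq1$.

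Seki \cite[Theorem A]{S2} proved that the FMZVs of each positive weight in $\A$ are spanned by the family that Zhao conjectured to be a basis. Multiplying the members of that family, and $1$, by the $L_{1,\by_1}\cdots L_{r,\by_r}$ therefore gives an explicit spanning set for the image of each $V_w$. These sets are all bases if and only if Zhao's conjecture holds.

\section{Proof of Theorem \ref{thm:basis}}\label{sec:proof}
The first lemma is a truncated analogue of Goncharov's formula for the differential of an iterated integral \cite{Go}.

\begin{lemma}\label{lem:diff}
We have $d\LL(a_0)=\bp\LL(a_0)[a_0]$. For $w\geq1$ and $\ba\in K^{w+1}$, let $\LL_i$ denote the FMP obtained by omitting $a_i$ from $\ba$. Then
\[
d\LL(\ba)=\bp\LL(\ba)[a_0]-\LL_0[a_1]+\LL_w[a_{w-1}]+\sum_{i=1}^w(\LL_{i-1}-\LL_i)[a_{i-1}-a_i].
\]
\end{lemma}

\begin{proof}
The first formula is clear. For the second, fix $p$ and first let the $a_i$ be indeterminates. Let $\Sigma_i$ be the sum in \eqref{eq:def} with the factor $1/n_i$ removed. Then
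\[
d\LL(\ba)=p\LL(\ba)[a_0]+\sum_{i=1}^w\Sigma_i\,([a_i]-[a_{i-1}]).
\]
Put $n_0=p$ and $n_{w+1}=0$. Sum the geometric progression over $n_{i+1}\leq n_i\leq n_{i-1}$, and remove the terms $n_1=p$ and $n_w=0$. This gives
\[
\Sigma_i=\frac{a_{i-1}\LL_i-a_i\LL_{i-1}}{a_{i-1}-a_i}-\delta_{i1}\LL_0-\delta_{iw}\LL_w .
\]
The product of the fraction with $[a_i]-[a_{i-1}]$ is
\[
\LL_i[a_i]-\LL_{i-1}[a_{i-1}]+(\LL_{i-1}-\LL_i)[a_{i-1}-a_i],
\]
and summing over $i$ gives the formula.

In each term of the formula, the polynomial coefficient is divisible by the linear form in the bracket. So if we specialize the $a_i$ to elements of $K$, a term whose linear form becomes $0$ vanishes. This agrees with the convention $[0]=0$.
\end{proof}

Put $\cU_n^{-1}=0$. For $m\geq0$, let $\cU_n^m$ be the space of moderate $f\in\A_{n,K}$ with $df\in\Omega\,\cU_n^{m-1}$. By the Leibniz rule, $\cU_n=\bigcup_m\cU_n^m$ is a $\Q$-algebra. The next lemma uses the standard argument for the independence of hyperlogarithms (cf.\ \cite{DDMS}).

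\begin{lemma}\label{lem:disjoint}
The multiplication map $K\otimes\cU_n\to\A_{n,K}$ is injective.
\end{lemma}

\begin{proof}
Any finite subset of $\cU_n$ lies in the span of $\Q$-linearly independent elements $f_1,\dots,f_m$ with $df_l=\sum_{i<l}\omega_{il}f_i$ and $\omega_{il}\in\Omega$. Suppose that these are dependent over $K$. Take a relation $\sum_{i\leq j}c_if_i=0$ with $c_j=1$ and $j$ minimal. Its differential involves only $f_1,\dots,f_{j-1}$, so $dc_i=-\sum_{i<l\leq j}c_l\omega_{il}$ for $i<j$.

A non-zero element of $\Omega$ has a simple pole along some hypersurface, so it is not exact. Descending induction on $i$ now gives $c_i\in\Q$ for all $i$, which is a contradiction.
\end{proof}

By Lemma \ref{lem:disjoint}, the map $d$ lifts uniquely to a linear map $\nabla\colon\cU_n\to\Omega\otimes\cU_n$. Applying $\nabla$ repeatedly to the last factor defines $\nabla^m\colon\cU_n\to\Omega^{\otimes m}\otimes\cU_n$. The sum $\sum_m\nabla^m$ is finite on each element, and it is a ring homomorphism to $\mathrm{Sh}(\Omega)\otimes\cU_n$. By $d^2=0$ and Lemma \ref{lem:disjoint}, all its values are integrable. We put
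\[
\cV_n=\{f\in\cU_n\mid\nabla^mf\in\cW\otimes\cU_n\text{ for all }m\}.
\]
This is a ring, and it equals $\cU_n$ in the standard case. From now on, we use the same symbol for a subspace of $\hA_K$ and for its image in $\A_{n,K}$.

\begin{lemma}\label{lem:contain}
The ring $\cV_n$ contains $\A_n\otimes E$ and all the $\cP_w$. Moreover, $\nabla\cP_w\subset\Omega\otimes\cP_{w-1}$.
\end{lemma}

\begin{proof}
We have $dc^\phi=\bp\sum_i(t_i\partial_ic)^\phi\tau_i$, and $\bp^n=0$. Hence $c^\phi\in\cU_n$. The tensors in $\nabla^mc^\phi$ are symmetric in the $\tau_i$, so they lie in $\cW$.

By Lemma \ref{lem:diff}, every generator lies in $\cU_n$, and $\nabla$ is given on it by the formula of that lemma. Together with the Leibniz rule, this proves the last assertion and the standard case.

In the general case, $\LL(\ba)$ is obtained from a standard FMP by a substitution $t_i\mapsto b_i$ as in Subsection \ref{subsec:words}. The formula of Lemma \ref{lem:diff} is compatible with this substitution. So $\nabla^m\LL(\ba)$ is the pullback of an integrable tensor, and $\LL(\ba)\in\cV_n$.
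\end{proof}

If $f\in\cV_1$ and $\nabla^{w+1}f=0$, we call $\sigma(f)=\nabla^wf$ the \emph{symbol} of $f$ in weight $w$. The symbol of a product is the shuffle product of the symbols.

\begin{lemma}\label{lem:symbol}
The kernel of $\nabla$ on $\cU_1$ is $\A\otimes E$. Every symbol of weight $w$ lies in $\cN_w\otimes\A$. An element of $\cF_w$ has a symbol of weight $w$, which lies in $\cN_w$.
\end{lemma}

\begin{proof}
Suppose that $d(P_p/Q^p)\equiv0\pmod p$. Then $P_p$ is congruent to a polynomial in $\bt^p$, whose degree in $\bt^p$ is bounded independently of $p$. This proves the first assertion. It follows that symbols lie in $\cW\otimes E\otimes\A$.

For the second assertion, let $w\geq1$, and let $g$ be a component of $\nabla^{w-1}f$ with respect to a basis of $\Omega^{\otimes(w-1)}$. Then $dg=\sum_lc_l[a_l]$ with $c_l\in\A\otimes E$. In $\mathbb F_p(\bt)$ we have $\partial_i^p=0$ and
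\[
\partial_i^{p-1}(\partial_ia/a)=-(\partial_ia/a)^p,
\]
as one sees by factoring $a$ into linear factors in $t_i$. Applying $\partial_i^{p-1}$ to $\partial_ig$ in the $p$-component gives $\sum_lc_l(\partial_ia_l/a_l)^\phi=0$. Hence $\psi_i\sigma(f)=0$.

The last assertion follows from Lemma \ref{lem:diff} and $\LL(a)\equiv a^\phi\pmod\bp$.
\end{proof}

\begin{proposition}\label{prop:span}
In both cases, $\cN_w$ is spanned over $E$ by the symbols of elements of $\cF_w$. In the standard case, the symbols of the products $L_{1,\by_1}\cdots L_{r,\by_r}$ form a basis of $\cN$.
\end{proposition}

\begin{proof}
\emph{The standard case.} Let $\Lambda\subset E$ be the $\Q$-algebra generated by the elements $((s-s')^\phi)^{\pm1}$ for distinct $s,s'\in S_r$. We prove by induction on $r$ that
\begin{equation}\label{eq:freewords}
\text{the products }\prod_{i=1}^r\tau_i^{\beta_i}\sigma(L_{i,\by_i})\ (\beta_i\geq0)\text{ form a $\Lambda$-basis of }\cW^{(r)}\otimes\Lambda .
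\end{equation}
The case $r=0$ is trivial. For $r\geq1$ we use the fibration that forgets $t_r$, as in \cite[Section 3]{Br}. Call the letters $\omega_y=[t_r-y]$ with $y\in S_{r-1}$ \emph{vertical}, and the other letters $[s-s']$ \emph{horizontal}.

By Lemma \ref{lem:diff}, the purely vertical part of $\sigma(L_{r,\by})$, for $\by=(y_0,\dots,y_{w-1})$, is
\[
\ell_\by=\omega_{y_{w-1}}|\cdots|\omega_{y_1}|\bigl((T_r-y_0^\phi)\omega_{y_0}-T_r\omega_0\bigr).
\]
Let $H$ be the shuffle algebra over $\Lambda$ on the vertical letters. We have $\psi_r(\omega_y)=T_r/(T_r-y^\phi)$, and $T_r-y^\phi$ is a unit of $\Lambda$. Hence the $\ell_\by$, together with $\ell_\emptyset=1$, form a basis of the kernel of $\psi_r$ on $H$. The derivation $\psi_r$ is locally nilpotent and sends $\tau_r=\omega_0$ to $1$, so $H$ is the polynomial ring in $\tau_r$ over this kernel. Thus the elements $\tau_r^\beta\ell_\by$ form a basis of $H$.

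Let $x\in\cW^{(r)}$ be homogeneous. Let $q$ be the largest number of vertical letters in a word of $x$, and let $x_q$ be the part of $x$ with exactly $q$ vertical letters. Fix all letters outside two adjacent positions, and use integrability at these positions.
\begin{itemize}
\item Suppose that the fixed letters include $q-1$ vertical ones. Contracting with $\partial_r$ and comparing the poles at $t_r=y$ shows that $x_q$ is unchanged when adjacent vertical and horizontal letters are exchanged.
\item Suppose that they include $q$ vertical ones. Then only horizontal letters occur at the two positions, and their wedge product vanishes.
\end{itemize}
Therefore $x_q$ is a sum of shuffle products $uv$ with $u\in\cW^{(r-1)}$ and $v\in H$ of length $q$. Over $\Lambda$, we can cancel $x_q$ by multiples $u\,\tau_r^\beta\sigma(L_{r,\by})$ and so reduce $q$. The map $u\otimes v\mapsto uv$ is injective, so there are no relations among the $\tau_r^\beta\sigma(L_{r,\by})$ over $\cW^{(r-1)}\otimes\Lambda$. This proves \eqref{eq:freewords}.

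By Lemma \ref{lem:symbol}, $\psi_i$ acts on the basis \eqref{eq:freewords} as $\partial/\partial\tau_i$. The proposition follows in the standard case.

\emph{The general case.} Let $\cS\subset\cN$ be the graded $E$-algebra spanned by the symbols of elements of the $\cF_w$. A substitution $t_i\mapsto b_i$ as in Subsection \ref{subsec:words} induces a homomorphism from the corresponding ring $\Lambda$ to $E$, and it sends symbols of FMPs to symbols of FMPs. So \eqref{eq:freewords} shows that $\cW\otimes E$ is generated by $\cS$ and $\Omega$.

Next we use Cathelineau's description of differentials (cf.\ \cite{Ca}). Put $\delta(a)=[a]\otimes a^\phi$. We have $\delta(ab)=a^\phi\delta(b)+b^\phi\delta(a)$, and Lemma \ref{lem:diff} gives
\[
\sigma(\LL(a,b))=\delta(a)-\delta(b)-\delta(a-b).
\]
Hence $\delta$ induces a derivation from $K$ to $(\Omega\otimes E)/(\cS_1+\sum_iE\tau_i)$, on which $K$ acts through $\phi$. This derivation kills the $t_i$, so it is zero. It follows that $\cW\otimes E=\cS[\tau_1,\dots,\tau_r]$. Since $\psi_i$ kills $\cS$ and $\psi_i(\tau_j)=\delta_{ij}$, the common kernel of the $\psi_i$ is $\cS$.
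\end{proof}

We now choose elements $e_\alpha\in\cF_{|\alpha|}$ whose symbols form an $E$-basis of $\cN$, taking $1$ in weight $0$. In the standard case we take the products $L_{1,\by_1}\cdots L_{r,\by_r}$.

\begin{proposition}\label{prop:free}
The ring $\cV_n$ is a free $\A_n\otimes E$-module with basis $(e_\alpha)$.
\end{proposition}

\begin{proof}
Let $n=1$. Then $\nabla$ is $\A\otimes E$-linear. Given a relation among the $e_\alpha$, its symbol in the highest weight that occurs shows that the coefficients of that weight vanish. So the $e_\alpha$ are independent. Let $f\in\cV_1$ with $\nabla^{w+1}f=0$. By Lemma \ref{lem:symbol} and Proposition \ref{prop:span}, we can subtract a combination of the $e_\alpha$ of weight $w$ so that $\nabla^wf=0$. By induction on $w$, the $e_\alpha$ span $\cV_1$.

Let $n\geq2$, and let $I$ be the kernel of $\A_{n,K}\to\A_{1,K}$. Multiplication by $\bp$ is a bijection $\A_{n-1,K}\to I$. It commutes with $d$, and it matches the moderate elements on the two sides. Independence follows by reducing a relation modulo $\bp$, dividing by $\bp$, and using induction on $n$.

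Let $f\in\cV_n$. By uniqueness, $\nabla$ commutes with reduction modulo $\bp$. So $f$ reduces to an element of $\cV_1$, and by the case $n=1$ we may assume $f\in I$. For the same reason, all components of all the $\nabla^mf$ then lie in $I$. Dividing them by $\bp$ shows that $f=\bp g$ with $g\in\cV_{n-1}$, and induction on $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Part (1) is contained in Proposition \ref{prop:free}. For (2), the inclusion $\cM_w\subset\cP_w$ is clear. We prove that $\cP_w\subset\cM_w$ in $\A_{n,K}$ by induction on $n$, starting from the trivial case $n=0$, and for fixed $n$ by induction on $w$. Since $\bp\cM_{w+1}\subset\cM_w$, the hypothesis for $n-1$ gives
\begin{equation}\label{eq:pP}
\bp\cP_{w+1}\subset\cM_w\quad\text{in }\A_{n,K}.
\end{equation}
This settles the case $w<0$. Let $w\geq0$, and assume the result modulo $\bp^n$ in all smaller weights.

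\emph{Step 1. Every $f\in\cP_w$ is congruent modulo $\bp^n$ to $m+\gamma$, with $m\in\cM_w$ and $\gamma\in\bp^{n-1}\A_n\otimes E$.}

By the hypothesis for $n-1$, we may assume $f\equiv0\pmod{\bp^{n-1}}$. Lemma \ref{lem:contain} and Proposition \ref{prop:free} then give $f=\sum_\alpha\gamma_\alpha e_\alpha$ with $\gamma_\alpha\in\bp^{n-1}\A_n\otimes E$. Let $v$ be the largest weight that occurs, and suppose $v\geq1$.

We have $\nabla\gamma_\alpha=0$, so $\nabla f=\sum_\alpha\gamma_\alpha\nabla e_\alpha$, and only $\nabla e_\alpha$ modulo $\bp$ matters. Let $\omega$ run over a basis of $\Omega$. For $|\alpha|=v$, we have
\[
\nabla e_\alpha\equiv\sum_{\omega,\ |\beta|=v-1}\mu_{\alpha,\omega\beta}\,\omega\otimes e_\beta+(\text{terms with }|\beta|<v-1)\pmod\bp,
\]
where the $\mu_{\alpha,\omega\beta}\in E$ are determined by $\sigma(e_\alpha)=\sum\mu_{\alpha,\omega\beta}\,\omega|\sigma(e_\beta)$. The rows of the matrix $(\mu_{\alpha,\omega\beta})$ are linearly independent over $E$, because the symbols $\sigma(e_\alpha)$ are. Hence the $\gamma_\alpha$ with $|\alpha|=v$ are $E$-linear combinations of the coefficients of the $\omega\otimes e_\beta$ with $|\beta|=v-1$ in $\nabla f$.

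By Lemma \ref{lem:contain} and the hypothesis for $w-1$, we have $\nabla f\in\Omega\otimes\cM_{w-1}$. So those coefficients lie in $E\cZ_{w-v}$, and $\gamma_\alpha e_\alpha\in\cM_w$ for $|\alpha|=v$. We subtract these terms from $f$ and repeat the argument until only weight $0$ remains.

\emph{Step 2. The general case.} After Step 1, we may assume that $f=\sum_{l=1}^kz_lc_l^\phi$ in $\A_{n,K}$, where $z_l\in\bp^{n-1}\A_n$ and the $c_l\in K$ are linearly independent over $\Q$. The $c_l$ and the expression of $f$ as an element of $\cP_w$ involve only finitely many rational functions. Let $\xi\in\Q^r$ be a point at which their denominators do not vanish. For almost all $p$, we may substitute $\bt=\xi$ in the congruence.

The substitution sends $c^\phi$ to $c(\LL(\xi_1),\dots,\LL(\xi_r))$. The elements $\LL(\xi_i)-\xi_i$ lie in the ring $\cZ_0$ and are divisible by $\bp$. By Taylor's formula, the image of $c^\phi$ lies in $\cZ_0$ modulo $\bp^n$, and it is congruent to $c(\xi)$ modulo $\bp$. Therefore $\sum_lc_l(\xi)z_l\in\cZ_w$ in $\A_n$.

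Such points $\xi$ are Zariski dense, so we can choose $k$ of them for which the matrix $(c_l(\xi))$ is invertible. Then every $z_l$ lies in $\cZ_w$, and $f\in\cM_w$.

\emph{Step 3. The standard case.} The theorem is trivial for $r=0$, so we also assume it for $r-1$ variables. The ring $\cO_p$ is free over its subring $\Z[\bt^p]_{(p)}$, with basis the monomials whose exponents are all less than $p$. Taking the coefficient of the monomial $1$ defines an $\A_n\otimes E$-linear operator $\Theta$ on $\A_{n,K}$.

For $\by\neq\emptyset$, the exponents of $t_i$ in $L_{i,\by}$ lie strictly between $0$ and $p$. Looking at the last variable that occurs in $e_\alpha$, we get $\Theta e_\alpha=0$ for $e_\alpha\neq1$. Hence $\Theta\cM_w\subset E\cZ_w$. In Step 1 we have $\gamma=\Theta f-\Theta m$. It follows that
\begin{equation}\label{eq:criterion}
f\in\cP_w\text{ and }\Theta f\in E\cZ_w\quad\Longrightarrow\quad f\in\cM_w .
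\end{equation}

Let $f$ be a standard FMP of any weight $v$. Its $p$-component has total degree at most $p$. So $\Theta f=z_0+\sum_iz_iT_i$, where $z_0$ is the constant term and $z_i$ is the coefficient of $t_i^p$. Each of these is an FMP of weight $v$ whose arguments all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Hence $\Theta f\in E\cZ_v$. By \eqref{eq:criterion}, the generators of weight $w$ lie in $\cM_w$.

Next, let $\by$ and $\by'$ have lengths $u,v\geq1$ with $u+v=w$. The only multiple of $p$ among the exponents of $t_r$ in $L_{r,\by}L_{r,\by'}$ is $p$. Replace the summation variables $n'_j$ of the second factor by $m_j=p-n'_j$. The coefficient of $t_r^p$ becomes
\[
\sum_{p>n_1\geq\dots\geq n_u=m_v\geq\dots\geq m_1\geq1}
\frac{y_0^{p-n_1}\cdots y_{u-1}^{n_{u-1}-n_u}\,(y'_{v-1})^{m_v-m_{v-1}}\cdots(y'_0)^{m_1}}{n_1\cdots n_u\,(p-m_v)\cdots(p-m_1)} .
\]
Expand $1/(p-m)=-\sum_{j\geq0}p^j/m^{j+1}$. The result is a series whose coefficient of $\bp^j$ is a $\Z$-linear combination of standard FMPs of weight $w+j$ in $t_1,\dots,t_{r-1}$. By the previous paragraph, $\Theta(L_{r,\by}L_{r,\by'})\in E\cZ_w$. So \eqref{eq:criterion} gives $L_{r,\by}L_{r,\by'}\in\cM_w$.

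We deduce that $\cM_u\cM_v\subset\cM_w$ whenever $u+v=w$. The left-hand side is spanned over $E$ by elements $g\,L_{r,\by}L_{r,\by'}$, where $g\in\cP^{(r-1)}_{w-l}$ and $l$ is the total length of $\by$ and $\by'$. If $l>w$, such an element lies in $\bp\cP_{w+1}$, and \eqref{eq:pP} applies. If $l\leq w$, then $L_{r,\by}L_{r,\by'}\in\cM_l$. So the element is an $E$-linear combination of products $g'L_{r,\by''}$ of weight $w$, with each $g'$ in some $\cP^{(r-1)}_j$. These lie in $\cM_w$ by the theorem for $r-1$ variables.

By induction on the number of factors, every product of generators of total weight $w$ now lies in $\cM_w$. Since $\cP_w=E\cF_w+\bp\cP_{w+1}$, the inclusion \eqref{eq:pP} gives $\cP_w\subset\cM_w$.
\end{proof}

\end{document}
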